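\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\bvec}{\boldsymbol{b}}
\newcommand{\svec}{\boldsymbol{s}}
\newcommand{\zvec}{\boldsymbol{z}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

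\title{Online Information Acquisition:\\ Learning with Hidden Effort and No Prior Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal repeatedly hires several agents to gather costly and possibly correlated information. The known no-regret algorithm for this problem observes the agents' efforts, and it is given in advance a scoring rule that strictly induces each effort. We show that neither is needed. If the bound on payments is relaxed by an arbitrarily small constant factor, a principal who sees only reports and states can learn an optimal correlated mechanism. Her regret is sublinear uniformly over all instances of a given size, however the agents react to mechanisms that are not incentive compatible. The reason is that one fixed family of $\mathrm{poly}(1/\eps)$ mechanisms contains, for every instance, an $\eps$-optimal mechanism that is \emph{exactly} incentive compatible. This holds for every finite problem of moral hazard in teams. With $n$ agents, $k$ effort levels and a fixed number of signals, the regret is $T^{1-1/\mathrm{poly}(nk)}$. We prove that two agents can force regret $\Omega(T^{1-1/(k-3)})$, and that regret can be linear if the payment bound is not relaxed. The dependence on $k$ is caused by correlation: with conditionally independent signals, the exponent depends on neither $n$ nor $k$.
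\end{abstract}

\section{Introduction}\label{sec:intro}

Decision makers pay for accuracy because they cannot see effort. An insurer who sends several inspectors to a site reads their reports and later learns whether a loss occurred. She does not learn how carefully each inspector worked, or what careful work would have cost. Cacciamani, Castiglioni and Gatti~\cite{ccg} model this situation as a game in which a principal recommends efforts to several agents and pays them according to their reports and the realized state. They show that an optimal mechanism may have to randomize the recommendations and score the agents against each other. They also give an algorithm that learns such a mechanism with $\tOh(T^{2/3})$ regret in $T$ rounds.

That algorithm relies on two assumptions, as do its single-agent counterparts~\cite{chen,wang}. First, the principal \emph{observes the efforts}. Second, she \emph{already knows}, for each effort of each agent, a scoring rule that induces it with a positive margin. The first assumption removes hidden action from the learning problem. The second gives the learner part of what she has to learn, and it excludes every instance in which some effort can be checked only against other agents' reports. Chen et al.~\cite{chen} point to unobserved actions as a hard remaining problem, and they prove a linear regret lower bound when the scoring rules are not given. We ask whether a team can be incentivized optimally by a principal who starts with no knowledge and never sees effort.

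\paragraph{Original contributions.}
We show that it can, provided that her largest payment may exceed that of the benchmark by a factor $1+\lambda$, for any fixed $\lambda>0$. Let $N$ be the total number of pure strategies of the agents.

Our main result is structural (Theorem~\ref{th:family}). There is a family of $\tOh(\eps^{-6N^5})$ mechanisms, chosen without knowing the costs or the signal distributions, that contains an exactly \emph{incentive compatible} (IC) and $\eps$-optimal mechanism for every instance. Rounding an optimal mechanism does not give this, since the rounded mechanism is only approximately IC. With one agent, the error can be repaired by letting her switch to another action that is almost as good for the principal. With several agents, the switch changes the reports against which the others are scored. They may then switch too, and the error can grow each time it passes from one agent to another. We stop this growth with rare audits, and we show that the auditors can themselves be incentivized within the budget.

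Running a bandit algorithm on the family gives regret $\Oh(T^{1-1/(7N^5)})$ (Theorem~\ref{th:regret}). The bound holds for arbitrarily correlated signals. It involves no incentive margin, no minimum signal probability and no separation between posteriors, all of which enter the bound of~\cite{ccg}. The proof applies to any finite hidden-action problem with several agents.

The rate is slow, and we prove that it has to be. With two agents, binary signals and $k$ actions each, every learner has regret $\Omega(T^{1-1/(k-3)})$, even if she observes efforts and has no bound on payments (Theorem~\ref{th:lower}). For these games the minimax exponent is therefore $1-k^{-\Theta(1)}$; we do not determine the power of $k$. The factor $1+\lambda$ cannot be removed (Proposition~\ref{pr:slack}). Finally, when signals are independent given the state, we obtain regret nearly linear in the number of agents and independent of the number of actions (Theorem~\ref{th:indep}).

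\paragraph{Related works.}
Scoring rules that incentivize effort are optimized offline in~\cite{li,papi}. The online problem was introduced for one agent in~\cite{chen}, and the sample complexity of identifying a good scoring rule was improved in~\cite{wang}. The closest work is~\cite{ccg}, whose game and benchmark we adopt.

Hidden actions are well understood in online contract design with a \emph{single} agent~\cite{ho}. Zhu et al.~\cite{zhu} obtain sublinear regret by running a bandit algorithm on a fixed set of contracts, and we follow this plan. Ai, Simchi-Levi and Zhong~\cite{ai} determine the minimax exponent, which depends only on the number of outcomes. Bacchiocchi et al.~\cite{bacchiocchi} obtain $\tOh(T^{4/5})$ regret for any fixed number of actions. Theorem~\ref{th:lower} shows that neither kind of guarantee extends to two agents. The single-agent repair mentioned above appears in~\cite{drt,zhu}, and we use it in Theorem~\ref{th:indep}. For teams, Zuo~\cite{zuo} studies learning under structural assumptions on production. We are not aware of an earlier no-regret result for general teams.

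Moral hazard in teams goes back to Holmstr\"om~\cite{holmstrom}, and mechanisms with private recommendations to Myerson~\cite{myerson}. The idea of having agents monitor one another through rarely played actions is due to Legros and Matthews~\cite{legros}, Rahman and Obara~\cite{obara} and Rahman~\cite{rahman}. In those works the instance is known and payments are fitted to it, whereas ours must be bounded and must come from a list fixed in advance. Our closed blocks are a variant of the sets closed under rational behavior of Basu and Weibull~\cite{basu}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Game model.}
We use the model of~\cite{ccg}. Each agent $i\in[n]=\{1,\dots,n\}$ has a set $B_i$ of $k$ actions, a cost function $c_i:B_i\to[0,1]$ and a set $S_i$ of $l\ge2$ signals. Let $\B=\prod_iB_i$ and $\Si=\prod_iS_i$, and let $\Theta$ be a set of $m$ states. When the agents play $\bvec\in\B$, signals and state are drawn from $\prob(\svec,\theta\mid\bvec)$. The law of $\theta$ does not depend on $\bvec$, and the law of $(s_i,\theta)$ depends only on $b_i$. Each agent sees her own signal and reports an element of $S_i$. The principal then takes a decision $a$ in a finite set $\A$, observes $\theta$ and earns $u(a,\theta)\in[0,1]$. An \emph{instance} is a pair $(\prob,c)$.

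A \emph{strategy} of agent $i$ consists of an action and a reporting map $S_i\to S_i$. Her strategies form a set $\Sigma_i$ of size $K=kl^l$, and we let $N=nK$. We write $\Delta(X)$ for the distributions on a finite set $X$.

\paragraph{Mechanisms.}
A \emph{mechanism with budget $M>0$} is a triple $(\mu,\gamma,\pi)$. A profile $\bvec$ is drawn from $\mu\in\Delta(\B)$, and agent $i$ is privately recommended $b_i$. Given reports $\svec$, the decision is drawn from $\pi[\bvec,\svec]\in\Delta(\A)$, and agent $i$ is paid $\gamma_i[\bvec,\svec,\theta]\in[0,M]$. An \emph{uncorrelated} mechanism makes no recommendations and pays each agent by a scoring rule $S_i\times\Theta\to[0,M]$.

\paragraph{Optimal mechanisms and incentive compatibility.}
An agent's payoff is her expected payment minus her cost. She \emph{obeys} if she plays the recommended action and reports truthfully. A mechanism is \emph{$e$-IC} if, when the others obey, no agent gains more than $e$ by using another strategy, conditionally on any recommendation of positive probability. It is IC if it is $0$-IC. We write $U(\mu,\gamma,\pi)$ for the principal's expected utility net of payments under obedience, and $\OPT_M$ for its maximum over IC mechanisms with budget $M$. The maximum is attained by a linear program~\cite[Theorem~3.1]{ccg}. Since $\pi$ does not affect incentives, we may take it to be deterministic.

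Throughout, $\lambda\in(0,1]$ is fixed. Unless we say otherwise, $\Oh$ and $\Omega$ hide constants that depend only on $n,k,l,m,|\A|,M,\lambda$, and $\tOh$ also hides logarithms raised to such constants. \emph{No hidden constant depends on the instance.}

\section{A universal family of mechanisms}\label{sec:family}

The following theorem is the basis of our learning algorithm.\footnote{All proofs are given in the Appendix.} The order of the quantifiers matters: the family is chosen before the instance.

\begin{theorem}\label{th:family}
For every $\eps\in(0,1/2]$ there is an explicit family $\F_\eps$ of $\tOh(\eps^{-6N^5})$ mechanisms with budget $(1+\lambda)M$ such that, for every instance, some member of $\F_\eps$ is IC and has utility at least $\OPT_M-\eps$.
\end{theorem}

The proof also applies when the starting mechanism is only approximately IC. It therefore extends the single-agent passage from approximate to exact incentives~\cite{drt} to several agents.

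\begin{corollary}\label{co:approx}
Every $e$-IC mechanism with budget $M$ has utility at most $\OPT_{(1+\lambda)M}+\Oh(e^{1/(3N^2)})$.
\end{corollary}

We construct the family in Sections~\ref{sec:stab} and~\ref{sec:fund}. The construction uses only that each agent has finitely many costly strategies, and that a profile of strategies determines a distribution over finitely many observable outcomes. Thus Theorem~\ref{th:family} and Theorem~\ref{th:regret} below also hold for general team production with private recommendations. There, $N$ is the total number of actions, and $6N^5$ and $7N^5$ are replaced by absolute constants times $N^5$.

\section{Learning with hidden effort}\label{sec:online}

The principal knows the sets of actions, signals, states and decisions, as well as $u$, $M$, $\lambda$ and the horizon $T$. She knows nothing about $\prob$ or $c$. In each round $t$ she announces a mechanism, and the game is played with a fresh state. As in~\cite{ccg}, the agents obey IC mechanisms and best respond to uncorrelated ones. For all other mechanisms we allow \emph{arbitrary} behavior, which may depend on the history. The principal observes the reports $\tilde\svec^t$ and the state $\theta^t$, but not the actions played. With $\bvec^t$ denoting the recommendations, her regret is
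\[
R^T=T\cdot\OPT_M-\mathbb{E}\sum_{t=1}^T\Big(u(a^t,\theta^t)-\sum_i\gamma_i^t[\bvec^t,\tilde\svec^t,\theta^t]\Big).
\]

\subsection{Algorithm and guarantees}

Algorithm~\ref{alg:main} treats the members of $\F_\eps$ as arms of an adversarial bandit. It does not need to find out which of them are IC. It is enough that one arm has a nearly optimal expected payoff in every round.

\begin{algorithm}[h]
\caption{Information acquisition with hidden effort}\label{alg:main}
\begin{algorithmic}
\REQUIRE $T,M,\lambda$
\STATE $\eps\gets\frac12T^{-1/(7N^5)}$
\STATE Initialize Exp3~\cite{auer} with one arm for each member of $\F_\eps$
\FOR{$t\in[T]$}
\STATE Announce the mechanism drawn by Exp3 and observe $\tilde\svec^t,\theta^t$
\STATE Give Exp3 the realized utility net of payments
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:regret}
Algorithm~\ref{alg:main} uses budget $(1+\lambda)M$ and, on every instance, has regret
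\[
R^T=\Oh\big(T^{1-1/(7N^5)}\big).
\]
\end{theorem}

The theorem fails for $\lambda=0$. The following is a version of the impossibility result of~\cite{chen} for the present model. Together with Theorem~\ref{th:regret}, it shows that this obstruction comes from holding the learner to exactly the benchmark's budget.

\begin{proposition}\label{pr:slack}
Let $n=1$, $k=m=3$, $l=2$ and $M=1/12$. For a suitable $u$, every learner with budget $M$ has $R^T\ge T/12$ on some instance with a best-responding agent.
\end{proposition}

\section{Correlated vs independent signals}\label{sec:versus}

The exponent in Theorem~\ref{th:regret} tends to one as the number of actions grows. The next result shows that this is unavoidable, even when the numbers of agents, signals and states stay fixed.

\begin{theorem}\label{th:lower}
Let $n=l=2$, $m=|\A|=4$, $M=1$, and let $k\ge5$ be odd. For a suitable $u$, every learner has
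\[
R^T=\Omega\big(T^{1-1/(k-3)}\big)
\]
on some instance, against agents who always play an equilibrium of the announced mechanism. This holds even if the learner knows the costs, observes the actions and signals, and has no upper bound on payments.
\end{theorem}

In the construction, each agent has a special action that behaves like an unknown mixture of her ordinary actions. The two special actions are slightly more correlated than these mixtures would be, which makes them cheaper to incentivize. Inducing one of them requires knowing the mixing weights of the other, and neither is played unless both are. The learner must therefore guess all the weights at once.

The same instances explain why Algorithm~\ref{alg:main} announces mechanisms that may not be IC. The first mechanism to recommend a special action is unlikely to be IC, so a learner who never takes this risk has linear regret.

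The difficulty disappears when agents need not be scored against each other.

\begin{theorem}\label{th:indep}
Suppose that $\prob(\svec,\theta\mid\bvec)=p[\theta]\prod_i\psi_i(s_i\mid b_i,\theta)$ and $M\ge1$. Suppose also that, in uncorrelated mechanisms, each agent breaks ties by an arbitrary fixed function of her own scoring rule. There is a learner who uses only uncorrelated mechanisms with budget $M$ and achieves, for an absolute constant $C$,
\[
R^T\le C\,nM\sqrt{lm+\ln(nT)}\;T^{1-1/(2lm+3)}.
\]
\end{theorem}

\section{Stabilization of the agents' responses}\label{sec:stab}

We now turn to Theorem~\ref{th:family}. In this section we replace each recommendation of an optimal mechanism with a lottery over exact best responses to payments from a fixed list. We set $\beta=(1+\lambda)^{1/7}\le4/3$, and we use two parameters that satisfy
\begin{equation}\label{eq:params}
0<\alpha\le(\beta-1)\min\{1,M\},\qquad 0<\zeta\le\alpha/4.
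\end{equation}

\paragraph{Contracts.}
An \emph{outcome} $o\in O=\Si\times\Theta$ consists of the reports and the state. Let $L=K^n|O|$, $\Sigma=\prod_i\Sigma_i$ and $\Sigma_{-i}=\prod_{j\ne i}\Sigma_j$. For $\sig\in\Sigma$, let $P(\sig)\in\Delta(O)$ be the law of the outcome. We extend $P$ multilinearly, and $c_i$ linearly, to vectors in $\Reals^{\Sigma_i}$. A \emph{contract} for agent $i$ is an array $w\in\Reals^{\Sigma_{-i}\times O}$. For $x\in\Reals^{\Sigma_i}$, let
\[
\langle x,w\rangle=\sum_{\sig_{-i},o}P(x,\sig_{-i})[o]\,w[\sig_{-i},o],\qquad
v_i(x,w)=\langle x,w\rangle-c_i(x),\qquad
\|w\|=\sum_{\sig_{-i}}\max_o|w[\sig_{-i},o]|.
\]
The entry $w[\sig_{-i},o]$ stands for the probability that the others use $\sig_{-i}$, multiplied by the payment for $o$ in that event. For mixed strategies $x$ we have $|\langle x,w\rangle|\le\|w\|$. We fix a maximizer $\br_i(w)$ of $v_i(\cdot,w)$ over $\Sigma_i$. Inequalities between arrays are entrywise.

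\begin{lemma}\label{le:round}
For each $i$ there is a set $G_i$ of $\tOh(\zeta^{-(K+1)})$ nonnegative contracts, independent of the instance, with the following property. In every instance, for every $w\ge0$ with $\|w\|\le2M$, some $\hat w\in G_i$ vanishes wherever $w$ does and satisfies
\[
\hat w\le\beta w+\zeta/L,\qquad 0\le\langle\sigma,w-\hat w\rangle\le\zeta\quad\forall\sigma\in\Sigma_i.
\]
\end{lemma}

\paragraph{Blocks.}
A \emph{block} is a nonempty product $D=\prod_iD_i\subseteq\Sigma$. It represents the strategies available for auditing. A contract for agent $i$ is \emph{on $D$} if it vanishes outside $D_{-i}\times O$. Let $G_i(D)$ consist of the contracts in $G_i$ that are on $D$ and have norm at most $\beta^2M$.

\begin{definition}[Closed block]
A block $D$ is \emph{closed} if $\br_i(w)\in D_i$ for all $i$ and all $w\in G_i(D)$. The \emph{closure} of a block is obtained by adding such best responses, one at a time, until the block is closed.
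\end{definition}

The block $\Sigma$ is closed. Since $G_i(D)$ grows with $D$, a closed block contains the closure of each of its sub-blocks. For $z\in\Reals^{D_i}$, we measure how visible $z$ is to audits by the seminorm
\begin{equation}\label{eq:seminorm}
|z|_D=\max_{\sig_{-i}\in D_{-i}}\|P(z,\sig_{-i})\|_1=\max\{\langle z,f\rangle: f\text{ on }D,\ \|f\|\le1\}.
\end{equation}
The next lemma is what keeps errors from growing between agents. At a suitable scale $r$, a change of behavior of size $r$ has two parts. One moves little probability, so its effect on the others can be cancelled by small payments. The other has an effect much smaller than $r$.

\begin{lemma}\label{le:gap}
Let $D$ be a block, $\kappa\in(0,1)$ and $r_0>0$. There is $r\in[r_0,r_0(2L/\kappa)^{2N}]$ such that, for all $i$, every $z\in\Reals^{D_i}$ with $\|z\|_1\le2$ and $|z|_D\le r$ is a sum $z'+z''$ of vectors in $\Reals^{D_i}$ with $\|z'\|_1\le\kappa$ and $|z''|_D\le\kappa r$.
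\end{lemma}

\paragraph{Plans.}
Fix an instance and a $\zeta$-IC mechanism $(\mu^\star,\gamma^\star,\pi^\star)$ with budget $M$, deterministic $\pi^\star$ and utility $U^\star$. A \emph{plan} $\tau$ on $D$ assigns a mixed strategy $\tau_{i,b}\in\Delta(D_i)$ to each agent $i$ and each action $b$ that $\mu^\star$ recommends to her with positive probability. Its \emph{support} is the smallest block on which it is a plan. Let $U(\tau)$ be the principal's utility when the agents respond to $(\mu^\star,\gamma^\star,\pi^\star)$ with $\tau$. After recommendation $b$, agent $i$ then faces the contract
\begin{equation}\label{eq:induced}
w_{i,b}(\tau)[\sig_{-i},o]=\sum_{\bvec_{-i}}\mu^\star(\bvec_{-i}\mid b)\,\gamma_i^\star[(b,\bvec_{-i}),o]\prod_{j\ne i}\tau_{j,b_j}[\sigma_j].
\end{equation}
This contract is nonnegative, is on $D$, and has norm at most $M$.

\begin{definition}[Stable and certified plans]
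A plan $\tau$ is \emph{$e$-stable on $D$} if each $\tau_{i,b}$ is within $e$ of maximizing $v_i(\cdot,w_{i,b}(\tau))$ over $\Delta(D_i)$. Let $Y_{i,b}(\tau)$ be the set of strategies $\br_i(w)$, where $w\in G_i(D)$ satisfies
\begin{equation}\label{eq:cert}
w\le\beta w_{i,b}(\tau)+\alpha,\qquad \langle\sigma,w\rangle\le\langle\sigma,w_{i,b}(\tau)\rangle+\alpha\quad\forall\sigma\in\Sigma_i.
\end{equation}
The plan is \emph{certified on $D$} if each $\tau_{i,b}$ is supported on $Y_{i,b}(\tau)$.
\end{definition}

Stability is approximate, and it concerns deviations inside $D$. Certification is exact, and it concerns all deviations. A fixed-point argument leads from the first to the second.

\begin{lemma}\label{le:fixed}
There is a number $\Lambda\ge2$, independent of $\zeta$ and of the instance, with $\Lambda=\Oh(\alpha^{-(2N+1)})$ and the following property. If $D$ is closed, $e\ge\zeta$ and $\tau^0$ is $e$-stable on $D$, then some plan $\tau$ is certified and $\Lambda e$-stable on $D$, and has $U(\tau)\ge U(\tau^0)-\Lambda e$.
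\end{lemma}

The certifying contracts may call for auditors anywhere in $D$, including strategies that the principal cannot induce. We remove these by shrinking $D$.

\begin{lemma}\label{le:descent}
There is a plan $\tau$ that is certified on the closure of its own support and has $U(\tau)\ge U^\star-2\Lambda^N\zeta$.
\end{lemma}

\section{Funding the audits}\label{sec:fund}

It remains to turn the plan into a mechanism. A \emph{scheme} gives each agent a finite set $Z_i$ of messages, where each message $z$ carries a strategy $\sigma(z)$ and a contract $w_z\ge0$. It also specifies a distribution $\nu$ on $Z=\prod_iZ_i$ and a decision rule $Z\times\Si\to\A$. For $z\in Z_i$, let $\nu(z)$ be the probability that agent $i$ has message $z$. Let $\nu(z,\sig_{-i})$ be the probability that, in addition, the other messages carry $\sig_{-i}$. We say that $\nu$ \emph{funds} the contracts with budget $M'$ if
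\begin{equation}\label{eq:fund}
\nu(z)\,w_z[\sig_{-i},o]\le M'\,\nu(z,\sig_{-i})\qquad\forall i,\ z\in Z_i,\ \sig_{-i},\ o.
\end{equation}
This condition is linear in $\nu$ and does not involve the instance. For $\zvec\in Z$, let $U_{\zvec}$ be the expectation of $u$ under the strategies and decision rule of $\zvec$, minus $\sum_i\langle\sigma(z_i),w_{z_i}\rangle$.

\begin{lemma}\label{le:scheme}
A scheme satisfying~\eqref{eq:fund} defines, independently of the instance, a mechanism with budget $M'$. If $\sigma(z)=\br_i(w_z)$ for all $i$ and $z\in Z_i$, this mechanism is IC and has utility $\sum_{\zvec}\nu[\zvec]U_{\zvec}$.
\end{lemma}

An audit that happens too rarely cannot be paid for within the budget. The next lemma raises very small probabilities and almost preserves~\eqref{eq:fund}. Let $J=((k+1)K)^n$ and $c_0=((\beta-1)/J)^J/J$.

\begin{lemma}\label{le:flat}
Let $\nu$ have full support on a set $Z$ with $|Z|\le J$. There is $\tilde\nu\in\Delta(Z)$ with all entries at least $c_0$ such that $\tilde\nu(E'\mid E)\ge\nu(E'\mid E)/\beta$ for all $E'\subseteq E\subseteq Z$ with $E\ne\varnothing$.
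\end{lemma}

For $\eps\in(0,1/2]$ we now choose
\begin{equation}\label{eq:choice}
\alpha=\tfrac12(\beta-1)\min\{1,M\}\,c_0\eps,\qquad \zeta=\tfrac14\alpha\Lambda^{-N},
\end{equation}
which satisfy~\eqref{eq:params}. Call a scheme \emph{$\eps$-simple} if:
\begin{itemize}
\item each agent $i$ has at most $(k+1)K$ messages, all with contracts in $G_i$;
\item $\nu$ is proportional to a vector of integer powers of $\beta$ that lie in $[c_0\eps/\beta,1]$;
\item $\nu$ funds the contracts with budget $(1+\lambda)M$.
\end{itemize}

\begin{lemma}\label{le:build}
In every instance, for every $\zeta$-IC mechanism with budget $M$ and utility $U^\star$, some $\eps$-simple scheme defines an IC mechanism with utility at least $U^\star-\Oh(\eps)$.
\end{lemma}

Theorem~\ref{th:family} follows by counting the simple schemes, which we do in Appendix~\ref{app:main}.

\appendix

\section{Proofs omitted from Section~\ref{sec:online}}

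\begin{proof}[Proof of Proposition~\ref{pr:slack}]
The states $1,2,3$ are equally likely. The principal names state $1$ or state $2$, and earns $1$ if she is right and $0$ otherwise. Signals lie in $\{0,1\}$. Draw $\xi$ uniformly from $[0,M/2]$. The agent has three actions. Action $h$ costs $M/4$ and gives signal $1$ with probabilities $(1,0,\frac12)$ in the three states. Actions $+$ and $-$ cost $(M\pm\xi)/12$ and give signal $1$ with probabilities $(\frac34,\frac14,\frac12\pm\frac14)$.

Fix a recommendation, and let $y_\theta\in[-M,M]$ be the payment for report $1$ minus the payment for report $0$ in state $\theta$. Truthful $h$ is at least as good as both truthful alternatives exactly when
\[
y_1-y_2-2M\ge|y_3-\xi|,
\]
that is, when $y=(M,-M,\xi)$. For this $y$, truthful reporting is optimal after each action, because $\xi\le M/2$. Hence $\OPT_M\ge\frac23-M=\frac7{12}$. By symmetry, $h$ with flipped reports is a best response only if $y=-(M,-M,\xi)$. With a constant report, $h$ is never a best response, since it is the most expensive action.

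Thus each mechanism induces $h$ for finitely many values of $\xi$. Once the learner's random seed is fixed, there are finitely many histories of length at most $T$, and so finitely many mechanisms she can announce. Almost surely, $h$ is never played. Without $h$, her expected utility is at most $\frac12$ in each round.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:versus}}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Write $k=2q+1$ and let $\eps\in(0,1/16]$. Draw $\xi^1,\xi^2$ independently and uniformly from
\[
\Big\{\xi\in\Delta([q]):\tfrac1{2q}\le\xi_j\le\tfrac3{2q}\ \ \forall j\Big\}.
\]

\paragraph{The instance.}
The state $(\theta_1,\theta_2)$ is uniform on $\{0,1\}^2$. The principal guesses both bits and earns $\frac12$ for each correct guess. Signals are bits. Each action of agent $i$ has a vector $x_i\in\Delta([q])$ and a quality $g_i$, as follows, where $\mathbf e_j$ is the $j$-th unit vector.
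\[
\begin{array}{l|ccc}
\text{action}&x_i&g_i&\text{cost}\\\hline
\text{careful action }j\in[q]&\mathbf e_j&1&1/24\\
\text{sloppy action }j^-,\ j\in[q]&\mathbf e_j&2/3&0\\
\text{special action }h&\xi^i&1&c_h=(1+\eps/2)/24
\end{array}
\]
Let $E_i$ be the event $s_i=\theta_i$. The pair of indicators of $E_1,E_2$ is independent of the state, and
\[
\Pr(E_i)=\tfrac34g_i,\qquad
\Pr(E_1\cap E_2)=g_1g_2\big(\tfrac58+\tfrac1{16}x_1\cdot x_2\big)+\eps\,\mathbf 1[\text{both play }h].
\]
For $g_1=g_2=1$ this is a valid law, since $\Pr(E_1\cap E_2)\in[\frac58,\frac34]$. The law under $j^-$ is obtained from the law under $j$ by making the signal wrong with independent probability $\frac13$. The law of $(s_i,\theta)$ depends only on agent $i$'s action, as required. Unless the other agent plays $h$, action $h$ has the same effect as the $\xi^i$-mixture of careful actions, and it costs strictly more.

\paragraph{Upper bounds on utility.}
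The other agent's signal is independent of $(\theta_i,s_i)$. So $\theta_i$ can be guessed with probability at most $\frac34$, and with probability at most $\frac12$ if agent $i$ is sloppy. The utility before payments is thus at most $\frac12$, plus $\frac18$ for each agent who is not sloppy.

Suppose that an agent optimally plays a careful action $j$ and expects payment $F$. Switching to $j^-$ with the same reporting map earns at least $\frac23F$, so $F\ge\frac18$. Hence every equilibrium in which $h$ is not played gives the principal at most $\frac12$.

Replacing the $\xi^i$-mixture by $h$ multiplies the probability of each outcome by at most $1+8\eps$. Indeed, only the events ``both right'' and ``both wrong'' can gain probability, each gains $\eps$, and each had probability at least $\frac18$. If an agent optimally plays $h$ for payment $F$, comparison with the $\xi^i$-mixture of sloppy actions gives $F-\frac1{24}\ge\frac23(1-8\eps)F$. So $F\ge\frac18-2\eps$. Every equilibrium, whatever the budget, therefore gives the principal at most $\frac12+4\eps$.

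\paragraph{A good mechanism.}
Independently for each agent $i$, recommend $h$ with probability $\frac12$ and $j$ with probability $\frac1q-\frac12\xi^i_j$. The guesses are the reports.

An agent who is recommended $j$ is paid $\frac16$ if her own report is right. Obeying gives her $\frac1{12}$, and no deviation gives more.

An agent who is recommended $h$ is paid $y$ if both reports are right, where
\[
\phi=\tfrac58+\tfrac1{16q},\qquad y=\frac{c_h}{\phi/3+\eps/2}\in\big[\tfrac16,1\big].
\]
The other agent's vector is uniform on average. With truthful reports, the probability of being paid is therefore $\phi+\eps/2$ under $h$, $\phi$ under a careful action, and $\frac23\phi$ under a sloppy action. By the choice of $y$, sloppy actions tie with $h$. A careful action loses $y\eps/2\ge\eps/12$ and saves only $\eps/48$. Under any action, a constant report is paid with probability $\frac38$, and a flipped report with probability at most $\frac34-\frac23\phi\le\frac13$. Both are below $\frac23\phi$, so the mechanism is IC.

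The expected payment is $\frac18$ after recommendation $j$. After recommendation $h$ it is $y(\phi+\eps/2)=3c_h-y\eps\le\frac18-\frac\eps{16}$. Thus
\begin{equation}\label{eq:good}
\OPT_1\ge\tfrac12+\tfrac\eps{16}.
\end{equation}

\paragraph{Hits are unlikely.}
Call a mechanism a \emph{hit} if it is IC and recommends $h$ with positive probability. Fix a mechanism that recommends $h$ to, say, agent $1$. Condition on this recommendation, and let $F_j$ and $F_h$ be her expected payments for playing $j$ and $h$ truthfully while agent $2$ obeys.

For fixed qualities, an expected payment is an affine function of $\Pr(E_1\cap E_2)$. Let $\Gamma$ be its slope at the recommendation profile $(h,h)$, multiplied by the conditional probability of that profile. Then
\[
F_j=A_j+\tfrac1{16}\Gamma\xi^2_j,\qquad F_h=\sum_j\xi^1_jF_j+\eps\Gamma,
\]
where $\Gamma$ and the numbers $A_j$ depend only on the mechanism. In a hit, $F_h>\max_jF_j$. Hence $\Gamma>0$, so $h$ is also recommended to agent $2$. Moreover,
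\[
\tfrac1{2q}\big(\max_jF_j-\min_jF_j\big)\le\max_jF_j-\sum_j\xi^1_jF_j\le\eps\Gamma.
\]
Consequently $|\xi^2_j-\xi^2_q+16(A_j-A_q)/\Gamma|\le32q\eps$ for all $j<q$. This confines $\xi^2$ to a set of probability $\Oh(\eps^{q-1})$ that is determined by the mechanism. The constraints of agent $2$ confine $\xi^1$ in the same way. A fixed mechanism is therefore a hit with probability at most $C_k\eps^{k-3}$, where $C_k$ depends only on $k$.

\paragraph{Regret.}
Consider the reference game in which $h$ cannot be played. Let its agents obey if $h$ is never recommended and obedience is an equilibrium, and let them play a fixed, possibly mixed, equilibrium otherwise. This behavior does not depend on $\xi^1,\xi^2$. It is also an equilibrium of the true game, because $h$ is strictly worse than a mixture when the other agent never plays $h$. Let the true agents obey hits and follow the reference behavior otherwise. They then obey every IC mechanism.

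Until the first hit, the interaction coincides with a run against the reference game, and the mechanisms announced in that run are independent of $\xi^1,\xi^2$. So a hit occurs with probability at most $TC_k\eps^{k-3}$. Take $\eps=c\,T^{-1/(k-3)}$, where $c\le1/16$ depends only on $k$ and makes this probability at most $1/128$. The expected utility in each round is then at most $\frac12+\frac\eps{32}$. By~\eqref{eq:good}, the regret averaged over $\xi^1,\xi^2$ is at least $\eps T/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:indep}]
Let $\eps=T^{-1/(2lm+3)}$ and $\eta=\sqrt{2M}\,\eps$. If $\eta>1$, paying nothing gives regret at most $T\le2M\eps T$, so assume $\eta\le1$. Let $H_i$ be the set of scoring rules of agent $i$ whose entries are multiples of $\eta^2$ in $[0,M]$. Then $|H_i|\le(2M/\eta^2)^{lm}=\eps^{-2lm}$.

\paragraph{The grid contains a good mechanism.}
As in~\cite[Theorem~4.2]{ccg}, we first remove correlation. In an optimal mechanism, average agent $i$'s payment over the others' recommendations and signals, given her recommendation $b$ and the state. By independence, this gives a scoring rule $g_{i,b}$ to which truthful $b$ is a best response, with the same expected payment. So $\OPT_M$ is the average, over recommended profiles $\bvec$, of the utility under obedience of the rules $(g_{i,b_i})_i$ and the decision rule of $\bvec$. Fix a profile whose utility is at least $\OPT_M$, and keep its decision rule.

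We move the agents to their grids one at a time. Let agent $i$ have rule $g$, and let $x$ be the law of her report and the state under her current best response. Let $f[s,\theta]\in[0,1]$ be the expectation of $u$ when she reports $s$ in state $\theta$, given the others' current behavior. By independence, the principal's utility is $x\cdot(f-g)$ minus the payments to the others.

Round $(1-\eta)g+\eta f$ down to $g'\in H_i$, which is possible because $M\ge1$. Let $x'$ be the law under the agent's actual response to $g'$. Adding the two best-response inequalities cancels the costs and gives $(x'-x)\cdot(g'-g)\ge0$. Hence $(x'-x)\cdot(f-g)\ge-\eta$, and
\[
x'\cdot(f-g')\ge(1-\eta)\,x'\cdot(f-g)\ge x'\cdot(f-g)-\eta\ge x\cdot(f-g)-2\eta.
\]
The other agents' incentives are unchanged. After $n$ steps, we have grid rules whose utility under the actual responses is at least $\OPT_M-2n\eta$.

\paragraph{Exploration and commitment.}
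For all agents in parallel, offer each grid rule for $\lceil\eps^{-2}\rceil$ rounds. This takes at most $2\eps T$ rounds. By Hoeffding's inequality and a union bound, with probability at least $1-1/T$, for every agent and rule the empirical law of the report and the state is within
\[
\delta=C'\eps\sqrt{lm+\ln(nT)}
\]
of the truth in $\ell_1$, where $C'$ is absolute. On this event, each conditional law of a report given the state is estimated within $2\delta$ in $\ell_1$, on average over $\theta\sim p$.

Multiply these conditional laws by the empirical prior from one batch. For every combination of grid rules, this estimates the joint law of all reports and the state within $(2n+1)\delta$. Total payments are estimated within $nM\delta$. Commit to the grid rules and decision rule with the best estimated utility. Each remaining round then has regret at most $2n\eta+2(2n+1+nM)\delta$. Since no round has regret above $1+nM$, the bound follows.
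\end{proof}

\section{Proofs omitted from Section~\ref{sec:stab}}

\begin{proof}[Proof of Lemma~\ref{le:round}]
Consider the levels $0,\ \zeta/L,\ \beta\zeta/L,\ \beta^2\zeta/L,\dots$, up to the first level $V\ge2M$. Then $V=\Oh(1)$. Call a contract \emph{coarse} if all its entries are levels. There are $\tOh(1)$ coarse contracts, each of norm at most $LV$. Let $G_i$ consist of the linear combinations of $K+1$ coarse contracts whose coefficients are multiples of $\zeta/((K+1)LV)$ in $[0,1]$. This set has the claimed size.

Given $w$, round each entry either down or up to the nearest level, leaving it unchanged if it is a level. Each resulting coarse contract vanishes wherever $w$ does and is at most $\beta w+\zeta/L$. The contract $w$ is a convex combination of them. By Carath\'eodory's theorem in $\Reals^K$, some convex combination of $K+1$ of them has the same payment vector $(\langle\sigma,\cdot\rangle)_{\sigma\in\Sigma_i}$ as $w$. Rounding its coefficients down gives $\hat w\in G_i$ and lowers each payment by at most $\zeta$.
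\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:gap}]
Let $A_i:\Reals^{D_i}\to\Reals^{D_{-i}\times O}$ be the linear map $z\mapsto(P(z,\sig_{-i}))_{\sig_{-i}\in D_{-i}}$. We have
\[
\|A_iz\|_2\le\sqrt{|D_{-i}|}\,|z|_D,\qquad |z|_D\le\sqrt{|O|}\,\|A_iz\|_2.
\]
Let $h=2L/\kappa$. The $N+1$ intervals $(r/h,rh]$ with $r=r_0h^{2j}$, $j=0,\dots,N$, are disjoint. The maps $A_1,\dots,A_n$ have at most $N$ nonzero singular values in total. So we can choose $r$ whose interval contains none of them.

Let $z'$ be the orthogonal projection of $z$ on the right singular vectors of $A_i$ with singular value above $rh$, and let $z''=z-z'$. Then
\[
\|z'\|_1\le\sqrt{|D_i|}\,\frac{\|A_iz\|_2}{rh}\le\frac{\sqrt{|D|}}h\le\kappa,
\qquad
|z''|_D\le\sqrt{|O|}\,\frac rh\,\|z\|_2\le\kappa r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:fixed}]
Set
\[
a=\frac\alpha4,\qquad\kappa=\frac a{8n(1+M)},\qquad\Lambda=\frac{4n(1+2nM)}a\Big(\frac{2L}\kappa\Big)^{2N}.
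\]
Let $r$ be given by Lemma~\ref{le:gap} with $r_0=4e/a$. Then $\zeta\le e\le ar/4$ and $n(1+2nM)r\le\Lambda e$. Write $w^0_{i,b}=w_{i,b}(\tau^0)$, and define
\[
X_{i,b}=\Big\{x\in\Delta(D_i):\ v_i(x,w^0_{i,b})-a|x-\tau^0_{i,b}|_D\ge v_i(\tau^0_{i,b},w^0_{i,b})-\frac{ar}2\Big\}.
\]
This set is convex and compact, and it contains $\tau^0_{i,b}$. Since $\tau^0$ is $e$-stable,
\begin{equation}\label{eq:close}
|x-\tau^0_{i,b}|_D\le e/a+r/2\le r\qquad\forall x\in X_{i,b}.
\end{equation}
Let $X=\prod_{i,b}X_{i,b}$. We claim that $\Delta(Y_{i,b}(\tau))$ meets $X_{i,b}$ for all $\tau\in X$ and all $i,b$. Fix such $\tau,i,b$, and abbreviate $w^0=w^0_{i,b}$ and $x^0=\tau^0_{i,b}$.

\paragraph{The effect of the other agents.}
In~\eqref{eq:induced}, change the other agents from $\tau^0$ to $\tau$ one at a time. This writes $w_{i,b}(\tau)-w^0$ as an average over $\bvec_{-i}$ of sums of $n-1$ terms. In each term, one factor is a difference $z=\tau_{j,b_j}-\tau^0_{j,b_j}$, and the factors of the remaining agents are mixed strategies in $D$. By~\eqref{eq:close}, Lemma~\ref{le:gap} splits each such $z$ as $z'+z''$. Collecting the two kinds of terms gives contracts $w',w''$ on $D$ with $w_{i,b}(\tau)=w^0+w'+w''$ and
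\begin{equation}\label{eq:split}
\|w'\|\le nM\kappa\le\frac a8,\qquad
|\langle x,w''\rangle|\le nM\kappa r\le\frac{ar}8\quad\forall x\in\Delta(D_i).
\end{equation}

\paragraph{Steering in one direction.}
Take any contract $f$ on $D$ with $\|f\|\le1$. From each row of $af-w'$, indexed by $\sig_{-i}$, subtract the minimum of that row. The result $y$ is a nonnegative contract on $D$ with $\|y\|\le2\|af-w'\|\le9a/4$. The subtraction changes the payments of all mixed strategies by the same constant.

The contract $w_{i,b}(\tau)+y$ is nonnegative and has norm at most $M+\alpha\le2M$. Let $\hat w\in G_i$ be its rounding from Lemma~\ref{le:round}. Since $\frac94\beta a+\zeta\le\alpha$, the contract $\hat w$ satisfies~\eqref{eq:cert}, and $\|\hat w\|\le\beta M+\alpha\le\beta^2M$. It is on $D$, so $\hat w\in G_i(D)$. Thus $\sigma=\br_i(\hat w)$ belongs to $Y_{i,b}(\tau)$. It also belongs to $D_i$, because $D$ is closed.

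Up to a constant, the payoff of $x\in\Delta(D_i)$ under $\hat w$ equals
\[
v_i(x,w^0)+a\langle x,f\rangle+\langle x,w''\rangle
\]
minus a rounding error in $[0,\zeta]$. Comparing $\sigma$ with $x^0$ and using~\eqref{eq:split}, we obtain
\begin{equation}\label{eq:steer}
v_i(\sigma,w^0)+a\langle\sigma-x^0,f\rangle\ge v_i(x^0,w^0)-\frac{ar}4-\zeta\ge v_i(x^0,w^0)-\frac{ar}2.
\end{equation}

\paragraph{Steering in all directions.}
For every $f$ in a convex compact set, some $\sigma\in Y_{i,b}(\tau)$ satisfies~\eqref{eq:steer}. The left-hand side is affine in $\sigma$ and in $f$. By the minimax theorem, a single $x\in\Delta(Y_{i,b}(\tau))$ satisfies~\eqref{eq:steer} for all $f$. Minimizing over $f$ and using~\eqref{eq:seminorm} shows that $x\in X_{i,b}$. This proves the claim.

\paragraph{The fixed point.}
Consider the correspondence on $X$ given by
\[
\tau\mapsto\prod_{i,b}\big(\Delta(Y_{i,b}(\tau))\cap X_{i,b}\big).
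\]
Its values are nonempty, convex and compact. The sets $G_i(D)$ are finite, and~\eqref{eq:cert} is a closed condition on $\tau$. So $Y_{i,b}(\tau')\subseteq Y_{i,b}(\tau)$ for all $\tau'$ near $\tau$, and the graph is closed. By Kakutani's theorem there is a fixed point $\tau\in X$. By definition, it is certified on $D$.

Changing one agent at a time and using~\eqref{eq:close}, we get $|\langle x,w_{i,b}(\tau)-w^0_{i,b}\rangle|\le nMr$ for $x\in\Delta(D_i)$. Against $w^0_{i,b}$, the strategy $\tau_{i,b}\in X_{i,b}$ is within $e+ar/2\le r$ of optimal in $\Delta(D_i)$. Hence $\tau$ is $(1+2nM)r$-stable on $D$. Similarly, for each recommended profile, the outcome laws under $\tau$ and $\tau^0$ differ by at most $nr$ in $\ell_1$. So $U(\tau)\ge U(\tau^0)-n(1+nM)r$. Both errors are at most $\Lambda e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:descent}]
Start with the closed block $D=\Sigma$ and the obedient plan, which is $\zeta$-stable on $\Sigma$ and has utility $U^\star$. Apply Lemma~\ref{le:fixed}, and let $D'\subseteq D$ be the closure of the support of the new plan. If $D'=D$, stop. Otherwise the new plan is stable on $D'$ with the same parameter as on $D$, and we repeat with $D'$.

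Each repetition lowers $\sum_i|D_i|$, so Lemma~\ref{le:fixed} is applied at most $N$ times. The $j$-th application has $e=\Lambda^{j-1}\zeta$. The total loss is at most $\sum_{j=1}^N\Lambda^j\zeta\le2\Lambda^N\zeta$.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:fund}}

\begin{proof}[Proof of Lemma~\ref{le:scheme}]
The principal draws $\zvec\sim\nu$ and recommends to agent $i$ the action in $\sigma(z_i)$. She applies the reporting map in $\sigma(z_i)$ to the report she receives from that agent. Together with the state, the resulting reports form an outcome $o$. She uses the decision rule of the scheme and pays agent $i$
\[
w_{z_i}[\sig_{-i},o]\,\frac{\nu(z_i)}{\nu(z_i,\sig_{-i})}\in[0,M'],\qquad\text{where }\sig_{-i}=(\sigma(z_j))_{j\ne i}.
\]
Condition on a message $z_i$ of positive probability, and suppose that the others obey. By~\eqref{eq:fund}, $w_{z_i}$ vanishes on the rows of conditional probability zero. Any strategy of agent $i$, composed with the principal's reporting map, is some $\sigma\in\Sigma_i$, and its payoff is exactly $v_i(\sigma,w_{z_i})$. Obedience corresponds to $\sigma(z_i)$. It is thus optimal when $\sigma(z_i)=\br_i(w_{z_i})$, and it remains optimal when the agent is told only the action. The expected payment is $\langle\sigma(z_i),w_{z_i}\rangle$, which gives the stated utility.

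To obtain a triple $(\mu,\gamma,\pi)$, average payments and decisions over $\zvec$ given the recommended profile. This changes no expected payoff, since the agents' behavior depends on $\zvec$ only through that profile.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:flat}]
Order the entries so that $\nu_1\ge\nu_2\ge\cdots$, and let $q=(\beta-1)/J<1$. Define the distribution $\tilde\nu$ by
\[
\tilde\nu_{j+1}/\tilde\nu_j=\max\{\nu_{j+1}/\nu_j,\,q\}.
\]
Its first entry is at least $1/J$, so all its entries are at least $q^J/J=c_0$.

Let $j_0$ be the first element of $E$, and let $j\in E$. Either no ratio between $j_0$ and $j$ was changed, or one of the new ratios equals $q$ and the others are at most one. In both cases,
\[
\frac{\nu_j}{\nu_{j_0}}\le\frac{\tilde\nu_j}{\tilde\nu_{j_0}}\le\frac{\nu_j}{\nu_{j_0}}+q.
\]
Summing gives $\tilde\nu(E')/\tilde\nu_{j_0}\ge\nu(E')/\nu_{j_0}$ and $\tilde\nu(E)/\tilde\nu_{j_0}\le\n(E)/\nu_{j_0}+\beta-1\le\beta\nu(E)/\nu_{j_0}$, where $\n(E)$ denotes $\nu(E)$. Dividing the first inequality by the second proves the claim.
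\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:build}]
Replacing the decision rule by an optimal deterministic one can only raise $U^\star$. Let $\tau$ be the plan of Lemma~\ref{le:descent}, and let $D$ be the closure of its support. By~\eqref{eq:choice}, $U(\tau)\ge U^\star-\alpha$.

\paragraph{Messages.}
Agent $i$ has a \emph{main} message $(b,\sigma)$ for each $\sigma$ in the support of $\tau_{i,b}$. It carries $\sigma$ and a contract $w\in G_i(D)$ that satisfies~\eqref{eq:cert} and $\sigma=\br_i(w)$. She also has an \emph{audit} message for each strategy $\sigma=\br_i(w)$ that is added when the closure is formed. It carries $\sigma$ and this $w\in G_i$, which has norm at most $\beta^2M$ and is on the block formed so far.

Each agent has at most $kK+K$ messages, so $|Z|\le J$. Every strategy in $D_i$ is carried by some message, and every message carries a best response to its contract. On profiles of main messages the decision rule is $\pi^\star$, and elsewhere it is arbitrary.

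\paragraph{Funding provisional contracts.}
For now, replace the contract of each main message $(b,\sigma)$ by $\beta w_{i,b}(\tau)$. Let $\nu^0$ draw $\bvec\sim\mu^\star$ and then, independently for each agent, $\sigma_i\sim\tau_{i,b_i}$. By~\eqref{eq:induced}, $\nu^0$ funds these contracts with budget $\beta M$. It satisfies~\eqref{eq:fund} trivially for the audit messages, which have probability zero.

Introduce the audit messages in the order of the closure. For a new message $z$ of agent $i$, mix the current distribution with one in which agent $i$ has $z$ and the others have earlier messages. Choose the latter so that the law of $\sig_{-i}$ is proportional to $\max_ow_z[\sig_{-i},o]$, or arbitrarily if $w_z=0$. This funds $w_z$ with budget $\|w_z\|\le\beta^2M$. At the end, mix in the uniform distribution on $Z$.

Choose the mixing weights one after another, small enough that no positive conditional probability $\nu(\sig_{-i}\mid z)$ falls by more than a factor $\beta$ in total after $z$ is introduced. The result has full support and funds the provisional contracts with budget $\beta^3M$. Lemma~\ref{le:flat} turns it into a distribution $\nu^1$ that funds them with budget $\beta^4M$ and has all entries at least $c_0$. Since~\eqref{eq:fund} is linear,
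\[
\nu^2=(1-\eps)\nu^0+\eps\nu^1
\]
also funds them with budget $\beta^4M$. Its entries are at least $c_0\eps$.

\paragraph{Utility.}
Define $U_{\zvec}\in[-2nM,1]$ using the true contracts. By the second part of~\eqref{eq:cert}, $\sum_{\zvec}\nu^0[\zvec]U_{\zvec}\ge U(\tau)-n\alpha$. Therefore
\[
\bar U:=\sum_{\zvec}\nu^2[\zvec]U_{\zvec}\ge U^\star-(n+1)\alpha-(1+2nM)\eps=U^\star-\Oh(\eps).
\]
Round $\nu^2[\zvec]$ to an integer power of $\beta$, upward if $U_{\zvec}\ge\bar U$ and downward otherwise. Let $\nu$ be the normalized result. The rounding does not decrease $\sum_{\zvec}\nu^2[\zvec](U_{\zvec}-\bar U)$, which was zero. So $\sum_{\zvec}\nu[\zvec]U_{\zvec}\ge\bar U$.

\paragraph{Funding the true contracts.}
The rounding lowers conditional probabilities by a factor at most $\beta^2\le2$. So $\nu$ funds the provisional contracts with budget $\beta^6M$. Moreover, $\nu(\sig_{-i}\mid z)\ge c_0\eps/2$ for every message $z$ of agent $i$ and every $\sig_{-i}\in D_{-i}$. The true contracts are on $D$, and by~\eqref{eq:cert} they exceed the provisional ones by at most $\alpha$ in each entry. Hence $\nu$ funds them with budget
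\[
\beta^6M+\frac{2\alpha}{c_0\eps}\le\beta^6M+(\beta-1)M\le\beta^7M=(1+\lambda)M.
\]
The scheme is thus $\eps$-simple, and Lemma~\ref{le:scheme} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{th:family}]
By~\eqref{eq:choice} and Lemma~\ref{le:fixed},
\begin{equation}\label{eq:zeta}
1/\zeta=\Oh\big(\eps^{-N(2N+1)-1}\big)=\Oh\big(\eps^{-3N^2}\big).
\end{equation}
We count the $\eps$-simple schemes. There are $\Oh(1)$ choices for the numbers of messages, their strategies and the decision rule. There are $\tOh(1)$ choices for $\nu$. Each of the at most $n(k+1)K$ messages has $\tOh(\zeta^{-(K+1)})$ possible contracts. Since $k+1\le K$, we have $n(k+1)K(K+1)\le2N^3$. So there are $\tOh(\zeta^{-2N^3})=\tOh(\eps^{-6N^5})$ such schemes.

Neither these schemes nor the mechanisms they define depend on the instance. In any instance, Lemma~\ref{le:build} applied to an optimal mechanism shows that one of them is IC and has utility at least $\OPT_M-\Oh(\eps)$. Dividing $\eps$ by a constant gives $\F_\eps$.
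\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:approx}]
The case $e=0$ is immediate. For $e>0$, by~\eqref{eq:zeta} there is a constant $C$ such that $\eps=Ce^{1/(3N^2)}$ gives $\zeta\ge e$ whenever $\eps\le1/2$. In that case Lemma~\ref{le:build} applies. Otherwise the claim holds because the utility is at most $1$ and $\OPT_{(1+\lambda)M}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regret}]
We use the following guarantee~\cite[Theorem~3.1]{bubeck}. Suppose that there are $F$ arms with payoffs in a known interval of length $H$, and that the payoff vector of each round may depend on the past. Then the expected total payoff of Exp3 is at least that of any fixed arm, minus $H\sqrt{2TF\ln F}$.

Here $H=1+2nM$ and $F=|\F_\eps|=\tOh(T^{6/7})$. Define the payoff of each arm in round $t$ as the payoff that announcing it would give after the actual history. By Theorem~\ref{th:family}, some fixed arm is IC and $\eps$-optimal. The agents obey it after every history, so its expected payoff in every round is at least $\OPT_M-\eps$. Hence
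\[
R^T\le\eps T+\tOh\big(T^{13/14}\big)=\Oh\big(T^{1-1/(7N^5)}\big).\qedhere
\]
\end{proof}

\end{document}
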